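\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\rk}{\operatorname{rk}}

\title{Interlacing and flags of tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higgs showed that every matroid quotient factors into quotients of rank difference one. We show that this fails for valuated matroids, so that a partial flag of tropical linear spaces need not extend to a complete flag. For each $d\geq 2$ there are two realizable tropical linear spaces, one of codimension $d$ inside the other, with no tropical linear space strictly between them.

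The proof views the Higgs lift as the extremal interlacing row used by Hamaker and Reiner for monotone triangles. The same viewpoint gives an action of the $0$-Hecke monoid on flag matroids, which shells the quotient order on all matroids. For positroids on $n\geq 18$ elements, the quotient order is shown not to be shellable.
\end{abstract}

\maketitle

\section{Introduction}

Tropical linear spaces are the polyhedral counterparts of linear subspaces. They are encoded by the {\it valuated matroids} of Dress and Wenzel \cite{DW}, which play the role of Pl\"ucker vectors; see Speyer \cite{Speyer} for background. We begin with the definition, and with the relation that encodes inclusion.

Let $E$ be a finite set. Consider functions $\nu:\binom{E}{k}\to\R\cup\{\infty\}$ and $\mu:\binom{E}{\ell}\to\R\cup\{\infty\}$ with $k\leq \ell$, neither identically $\infty$. Write $\nu\leq\mu$ if, whenever $\nu(B)$ and $\mu(C)$ are finite and $i\in B\setminus C$, some $j\in C\setminus B$ has
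\begin{equation}
\label{exchange}
\nu(B)+\mu(C)\ \geq\ \nu(B-i+j)+\mu(C+i-j).
\end{equation}
Then $\mu$ is a {\it valuated matroid} of rank $\ell$ if $\mu\leq\mu$. For instance, the valuations of the maximal minors of a full rank $\ell\times E$ matrix over $\C((z))$ form a valuated matroid, and these are called {\it realizable}. When $\nu\leq\mu$ for two valuated matroids, $\nu$ is a {\it quotient} of $\mu$. By results of Haque \cite{Haque} and of Brandt, Eur and Zhang \cite{BEZ}, this happens exactly when the tropical linear space of $\nu$ lies inside that of $\mu$. Functions with values in $\{0,\infty\}$ recover ordinary matroids and their quotients.

Between two nested vector spaces there are subspaces of every intermediate dimension. Higgs \cite{Higgs} proved the same for matroids. For oriented matroids it was conjectured by Las Vergnas and disproved by Richter-Gebert \cite{RG}, and Wu \cite{Wu} later found a counterexample in which both oriented matroids are realizable. The tropical case is the following {\it factorization}, or {\it flag completion}, problem.

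\begin{quote}
Given valuated matroids $\nu\leq\mu$, is there a valuated matroid $\lambda$ of each intermediate rank with $\nu\leq\lambda\leq\mu$?
\end{quote}

This problem arises in the work of Jarra and Lorscheid on flag matroids with coefficients \cite{JL}, of Brandenburg, Loho and Smith on quotients of M-convex functions \cite{BLS}, and of Wang on tropical incidence geometry \cite{Wang}. The answer is yes for trivial valuations, by Higgs's theorem, and for pairs that come from nested subspaces over a valued field. Wang showed that certain other incidence properties of linear spaces fail tropically. To our knowledge, flag completion has remained open. Our main result settles it.

\begin{theorem}
\label{t:main}
For each $d\geq 2$ there are realizable valuated matroids $\nu\leq\mu$, of ranks $d$ and $2d$ on a set of size $4d$, such that no valuated matroid $\lambda$ with $d<\rk\lambda<2d$ satisfies $\nu\leq\lambda\leq\mu$.
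\end{theorem}

Thus inclusions of tropical linear spaces can be impossible to refine at all, however large the codimension. The smallest example is a tropical line in a tropical $3$-space, lying in no tropical plane of that $3$-space.

Our guide is an idea of Hamaker and Reiner \cite{HR}. They observed that, given rows $I=(i_1,\ldots,i_{k})$ and $J=(j_1,\ldots,j_{k+2})$ of a monotone triangle, there is a smallest row that fits between them, namely
\begin{equation}
\label{Hmin}
H_{\min}(I,J)=(h_1,\ldots,h_{k+1}),\qquad h_p=\max(i_{p-1},j_p),
\end{equation}
and likewise a largest row $H_{\max}(I,J)$. Replacing a row by the smallest one defines an action of the $0$-Hecke monoid, from which they obtain shellings.

Section~\ref{s:interlacing} attaches a row of numbers to each valuated matroid, in such a way that quotients have interlacing rows and Higgs's construction becomes \eqref{Hmin}. For the pair in Theorem~\ref{t:main} with $d=2$, an intermediate $\lambda$ would give this trapezoid:
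\begin{equation}
\label{trapezoid}
\begin{array}{lccccccc}
\nu: & & &-1& &1& & \\
\lambda: & &-1& &b& &1& \\
\mu: &-1& &-1& &1& &1
\end{array}
\end{equation}
Interlacing only asks that $-1\leq b\leq 1$. In Section~\ref{s:main} we show that the structure of $\nu$ and $\mu$ at one point forces the middle row to be $H_{\min}$, while their structure at a second point forces it to be $H_{\max}$.

For ordinary matroids the extremal choice is always available, and the method of \cite{HR} goes through. Let $\Mat_n$ be the poset of all matroids on $[n]=\{1,\ldots,n\}$ under the quotient order. Its order complex is the {\it combinatorial flag variety} of Borovik, Gelfand and White \cite{BGW}, and its maximal chains are the {\it complete flag matroids}. Recall that a {\it shelling} of a bounded graded poset is an ordering $F^{(1)},F^{(2)},\ldots$ of its maximal chains with this property: for all $i<j$ there is $k<j$ such that $F^{(k)}$ contains $F^{(i)}\cap F^{(j)}$ and differs from $F^{(j)}$ in just one element. Benedetti, Dochtermann, Knauer and Li \cite{BDKL} proved that the subposet of lattice path matroids, introduced in \cite{BK}, is shellable. Section~\ref{s:hecke} defines a weak order $<_W$ on complete flag matroids and treats the whole poset.

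\begin{theorem}
\label{t:shell}
The poset $\Mat_n$ is shellable. Every ordering of its maximal chains that is compatible with $<_W$ is a shelling.
\end{theorem}

Between lattice path matroids and all matroids lie the {\it positroids}. Benedetti, Ch\'avez and Tamayo \cite{BCT} introduced the poset of positroids on $[n]$ whose cover relations are the quotients of rank difference one. One can also order positroids as an induced subposet of $\Mat_n$. Since both neighboring classes are shellable, the result of Section~\ref{s:positroids} may come as a surprise.

\begin{theorem}
\label{t:positroid}
For $n\geq 18$, neither of the two quotient orders on positroids on $[n]$ is shellable, even in the nonpure sense. Neither is Cohen--Macaulay over any field.
\end{theorem}

Section~\ref{s:questions} records some consequences of Theorem~\ref{t:main} and some remaining questions.

\section{Quotients, interlacing, and the extremal middle row}
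\label{s:interlacing}

This section translates the quotient relation into interlacing. We write $r_M$ for the rank function of a matroid $M$, and call a set function $f$ {\it monotone} if $S\subseteq T$ implies $f(S)\leq f(T)$. For matroids, it is standard that $N\leq M$ if and only if $r_M-r_N$ is monotone; see \cite[\S 7.3]{Oxley} and \cite[\S 2]{BEZ}. We include a proof of the direction needed for Theorem~\ref{t:main}.

\begin{lemma}
\label{l:monotone}
If the bases of two matroids $N,M$ satisfy the exchange condition \eqref{exchange}, then $r_M-r_N$ is monotone.
\end{lemma}

\begin{proof}
If not, then there are a set $S$ and an element $i\notin S$ such that $S$ spans $i$ in $M$ but not in $N$. Choose a basis $B$ of $N$ that contains $i$ together with a maximal $N$-independent subset of $S$. Choose a basis $C$ of $M$ that contains a maximal $M$-independent subset of $S$, so that $i\notin C$. Take $j\in C\setminus B$ as in \eqref{exchange}. Since $B-i+j$ is a basis of $N$, we have $j\notin S$. Since $C+i-j$ is a basis of $M$, we have $j\in S$. This is a contradiction.
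\end{proof}

The next lemma transports information about an intermediate matroid from one subset to another.

\begin{lemma}
\label{l:link}
Let $N\leq L\leq M$ be matroids on $E$.
\begin{itemize}
\item[(i)] For every $S$, one has $0\leq r_M(S)-r_L(S)\leq \rk M-\rk L$.
\item[(ii)] A set that spans $M$ also spans $L$, and a set that spans $L$ also spans $N$.
\item[(iii)] If $S\subseteq T$ and $r_M-r_N$ agrees on $S$ and $T$, then $r_M-r_L$ agrees on $S$ and $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), compare $S$ with $\varnothing$ and with $E$. Assertion (ii) follows from the upper bound in (i), applied to each of the two quotients. For (iii), note that $r_M-r_N$ is the sum of the monotone functions $r_M-r_L$ and $r_L-r_N$.
\end{proof}

Suppose that $\rk N=k\leq m\leq \rk M$. By (i), every $L$ of rank $m$ between $N$ and $M$ satisfies
\begin{equation}
\label{higgs}
r_L\ \leq\ \min(r_M,\ r_N+m-k).
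\end{equation}
Higgs's theorem \cite{Higgs} says that the right side is itself the rank function of a matroid between $N$ and $M$. This matroid is called the {\it Higgs lift}.

We now turn to valuated matroids, and fix a subset $X\subseteq E$.

\begin{definition}
For a valuated matroid $\lambda$ of rank $m$ and $t\in\R$, let $\lambda^t$ be the collection of $m$-sets $B$ that maximize
$$
t\,|B\cap X|-\lambda(B).
$$
\end{definition}

\begin{lemma}
\label{l:initial}
\begin{itemize}
\item[(i)] Each $\lambda^t$ is the set of bases of a matroid, and $\nu\leq\mu$ implies $\nu^t\leq\mu^t$.
\item[(ii)] If $s<t$, $B\in\lambda^s$ and $C\in\lambda^t$, then $|B\cap X|\leq|C\cap X|$.
\end{itemize}
\end{lemma}

\begin{proof}
An exchange does not alter $|B\cap X|+|C\cap X|$. So if $B\in\nu^t$ and $C\in\mu^t$, then \eqref{exchange} forces $B-i+j\in\nu^t$ and $C+i-j\in\mu^t$. This gives the second claim in (i), and the case $\nu=\mu$ gives the first. For (ii), add the inequality expressing the optimality of $B$ to the one expressing the optimality of $C$. The result is $(t-s)(|C\cap X|-|B\cap X|)\geq 0$.
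\end{proof}

By (ii), the rank of $X$ in $\lambda^t$ weakly increases with $t$. Define the {\it row} of $\lambda$ to be the sequence $b_1(\lambda)\leq\cdots\leq b_m(\lambda)$ in $[-\infty,\infty]$, where
$$
b_p(\lambda):=\inf\{t\in\R: r_{\lambda^t}(X)\geq p\}.
$$
If $\nu\leq\mu$ have rank difference $g$, then Lemmas~\ref{l:link}(i) and \ref{l:initial}(i) give
$$
b_p(\mu)\ \leq\ b_p(\nu)\ \leq\ b_{p+g}(\mu).
$$
This is the generalized interlacing relation of \cite[\S2]{HR}. If $g=2$ and $\lambda$ lies strictly between $\nu$ and $\mu$, then the Higgs bound \eqref{higgs} for $\nu^t\leq\lambda^t\leq\mu^t$ becomes
$$
b_p(\lambda)\ \geq\ \max(b_{p-1}(\nu),\,b_p(\mu)),
$$
with the convention $b_0(\nu)=-\infty$. The right side is exactly \eqref{Hmin}. Exchanging $X$ with its complement negates and reverses all rows, and so exchanges $H_{\min}$ with $H_{\max}$.

\section{Proof of Theorem~\ref{t:main}}
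\label{s:main}

Fix $d\geq 2$. Let $E$ be the disjoint union of $2d$ sets $P_1,\ldots,P_d,Q_1,\ldots,Q_d$ of size two, which we call {\it pairs}. The two {\it sides} of $E$ are
$$
X=P_1\cup\cdots\cup P_d,\qquad Y=Q_1\cup\cdots\cup Q_d.
$$

\begin{definition}
For $S\subseteq E$, let $\kappa(S)$ be the number of pairs contained in $S$. Set
$$
\begin{aligned}
\mu(C)&:=\kappa(C) &&\text{ for }|C|=2d,\\
\nu(B)&:=\kappa(B)+\big|\,|B\cap X|-1\,\big| &&\text{ for }|B|=d.
\end{aligned}
$$
\end{definition}

\begin{proposition}
\label{p:realizable}
Both $\mu$ and $\nu$ are realizable valuated matroids.
\end{proposition}

\begin{proof}
Choose generic vectors in $\C^m$, one vector $v_P$ for each pair $P$ and one vector $u_e$ for each $e\in E$. Form the $m\times E$ matrix whose column $e$ is $v_P+zu_e$, where $P$ is the pair containing $e$. Consider the minor on an $m$-set $S$. For each pair inside $S$, subtract one of its columns from the other and extract a factor of $z$. What remains reduces, modulo $z$, to the determinant of $m$ generic vectors. So the minor has valuation $\kappa(S)$, and $m=2d$ realizes $\mu$.

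Now take $m=d$. Multiply the first entry of each column in $Y$ by $z^2$, and multiply each whole column in $X$ by $z$. Let $a=|B\cap X|$.
\begin{itemize}
\item If $a\geq1$, the same column operations extract $z^{\kappa(B)+a}$. Modulo $z$, they leave $a$ generic vectors together with $d-a\leq d-1$ generic vectors of a hyperplane, and these are independent.
\item If $a=0$, the first row supplies a factor $z^2$, and the valuation is $\kappa(B)+2$.
\end{itemize}
In both cases the valuation is $\nu(B)+1$. Dividing one row by $z$ realizes $\nu$.
\end{proof}

\begin{proposition}
\label{p:quotient}
One has $\nu\leq\mu$.
\end{proposition}

\begin{proof}
Let $|B|=d$ and $|C|=2d$, and let $i\in B\setminus C$ lie in the pair $P$. If the other element of $P$ lies in $C\setminus B$, take it as $j$. Then neither $\nu(B)$ nor $\mu(C)$ changes.

Otherwise $|B\cap P|>|C\cap P|$. Define the {\it excess} of a pair $Q$ to be $|C\cap Q|-|B\cap Q|$, so that $P$ has negative excess. Given a pair $Q$ of positive excess, choose $j\in (C\cap Q)\setminus B$ and exchange it with $i$. We track the effect on $\kappa(B)+\kappa(C)$.
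\begin{itemize}
\item The contribution of $P$ does not increase, because $C$ can only gain the pair $P$ when $B$ loses it.
\item The contribution of $Q$ does not increase, because $B$ can only gain the pair $Q$ when $C$ loses it. If $Q$ has excess $2$, this contribution decreases by one.
\end{itemize}
The remaining term of $\nu(B)$ changes by at most one, and is unchanged if $P$ and $Q$ are on the same side. Hence \eqref{exchange} holds if $Q$ is on the same side as $P$, or if $Q$ has excess $2$.

The excesses sum to $d$, and that of $P$ is negative, so the positive ones sum to at least $d+1$. Only $d$ pairs lie on the side opposite to $P$. A suitable $Q$ therefore exists.
\end{proof}

We next describe the matroids $\mu^t$ and $\nu^t$ for $t=\pm1$. The quantity $|C\cap X|-\kappa(C)$ is the number of $P_i$ that meet $C$, minus the number of $Q_i$ contained in $C$. This determines $\mu^1$, and $\mu^{-1}$ follows by exchanging the sides. For $\nu$, write $a=|B\cap X|$. Then $a-|a-1|$ is maximal exactly when $a\geq 1$, and $-a-|a-1|$ is maximal exactly when $a\leq 1$. So the bases are as follows:
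$$
\begin{array}{ll}
\mu^{1}:& 2d\text{-sets that meet every }P_i\text{ and contain no }Q_i,\\
\nu^{1}:& d\text{-sets that contain no pair and have at least one element in }X,\\
\mu^{-1}:& 2d\text{-sets that meet every }Q_i\text{ and contain no }P_i,\\
\nu^{-1}:& d\text{-sets that contain no pair and have at most one element in }X.
\end{array}
$$
Putting $Z_i:=Y\setminus Q_i$, one reads off these ranks for each $i=1,\ldots,d$:
\begin{equation}
\label{ranks}
\begin{array}{c|ccc}
 & Y & Y\cup P_i & P_i\\ \hline
\mu^1 & d & d+1 & 2\\
\nu^1 & d-1 & d & 1
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 & X & X\cup Z_i & Z_i\\ \hline
\mu^{-1} & d & 2d-1 & 2d-2\\
\nu^{-1} & 1 & d & d-1
\end{array}
\end{equation}
Within each table, the two rows differ by a constant. This is what forces an intermediate matroid to attain the Higgs bound \eqref{higgs}, on $Y$ in the first case and on $X$ in the second.

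\begin{lemma}
\label{l:rigid}
Let $L$ be a matroid of rank $m$, where $d<m<2d$.
\begin{itemize}
\item[(i)] If $\nu^1\leq L\leq\mu^1$, then $r_L(Y)=d$.
\item[(ii)] If $\nu^{-1}\leq L\leq\mu^{-1}$, then $r_L(X)\geq m-d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\sf Assertion (i).}
Let $c=d-r_L(Y)$, which is $0$ or $1$. Apply Lemma~\ref{l:link}(iii) to the inclusions $Y\subseteq Y\cup P_i\supseteq P_i$, using the first table in \eqref{ranks}. This gives $r_L(P_i)=2-c$ for all $i$. If $c=1$, then
$$
r_L(X)\leq \sum_{i=1}^d r_L(P_i)=d<m.
$$
But $X$ is a basis of $\mu^1$, so it spans $L$ by Lemma~\ref{l:link}(ii). Hence $c=0$.

\smallskip
\noindent{\sf Assertion (ii).}
Let $c=d-r_L(X)$, so that $c\leq 2d-m$ by Lemma~\ref{l:link}(i). Apply Lemma~\ref{l:link}(iii) to the inclusions $X\subseteq X\cup Z_i\supseteq Z_i$, using the second table. This gives $r_L(Z_i)=2d-2-c$ for all $i$.

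Suppose that $c=2d-m$, so that $r_L(Z_i)=m-2$. Since $Y$ is a basis of $\mu^{-1}$, we have $r_L(Y)=m$. Thus deleting the two elements of any $Q_i$ from $Y$ lowers its rank by two. Every element of $Y$ is then a coloop of the restriction $L|Y$, and so $m=|Y|=2d$, which is false. Hence $c\leq 2d-m-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:realizable} and \ref{p:quotient}, it remains to exclude a valuated matroid $\lambda$ of rank $m$ with $d<m<2d$ and $\nu\leq\lambda\leq\mu$. Given one, Lemma~\ref{l:initial}(i) lets us apply Lemma~\ref{l:rigid} to $\lambda^{1}$ and to $\lambda^{-1}$. We obtain
\begin{itemize}
\item a basis $C$ of $\lambda^1$ with $|C\cap Y|=d$, that is, $|C\cap X|=m-d$, and
\item a basis $B$ of $\lambda^{-1}$ with $|B\cap X|\geq m-d+1$.
\end{itemize}
This contradicts Lemma~\ref{l:initial}(ii).
\end{proof}

\begin{remark}
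The row of $\mu$ has $d$ entries $-1$ and $d$ entries $1$, while the row of $\nu$ is $(-1,1,\ldots,1)$. Interlacing allows $b_{m-d+1}(\lambda)$ to be anywhere in $[-1,1]$. The basis $B$ forces it to be $-1$, and the basis $C$ forces it to be $1$. For $d=2$ this is the entry $b$ of \eqref{trapezoid}.
\end{remark}

\section{The $0$-Hecke action and proof of Theorem~\ref{t:shell}}
\label{s:hecke}

The argument in this section follows \cite[\S\S3--4]{HR}, with the Higgs lift in place of $H_{\min}$. By Higgs's theorem, $\Mat_n$ is graded by rank. Its maximal chains are the flags $F=(M_0\leq M_1\leq\cdots\leq M_n)$ with $\rk M_i=i$. The {\it $0$-Hecke monoid} $\HHH_n(0)$ has generators $\pi_1,\ldots,\pi_{n-1}$, which are idempotent and satisfy the braid relations of type $A_{n-1}$.

\begin{definition}
For $1\leq i\leq n-1$, let $F\pi_i$ be the flag obtained from $F$ by replacing $M_i$ with the Higgs lift, whose rank function is $\min(r_{M_{i-1}}+1,\,r_{M_{i+1}})$. Let
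$$
\Des(F):=\{i: F\pi_i\neq F\}.
$$
\end{definition}

\begin{proposition}
\label{p:hecke}
These operators define an action of $\HHH_n(0)$ on complete flag matroids.
\end{proposition}

\begin{proof}
For $S\subseteq[n]$, let $u_S(F)$ be the word of length $n$ whose $i^{th}$ letter is $r_{M_i}(S)-r_{M_{i-1}}(S)$. By Lemma~\ref{l:link}(i), its letters lie in $\{0,1\}$. Together, these words determine $F$. The operator $\pi_i$ changes each of them in the same way: if positions $i,i+1$ hold $01$ they become $10$, and otherwise nothing happens. These bubble-sorting operators on words satisfy the relations of $\HHH_n(0)$.
\end{proof}

Define the {\it weak order} by setting $F\leq_W F'$ when $F$ can be reached from $F'$ by applying operators $\pi_i$. This is a partial order, since each nontrivial application increases $\sum_{i,S}r_{M_i}(S)$.

\begin{proof}[Proof of Theorem~\ref{t:shell}]
List the flags as $F^{(1)},F^{(2)},\ldots$, with smaller elements of $<_W$ coming first. Fix $i<j$, and let $J$ be the set of ranks at which $F^{(i)}$ and $F^{(j)}$ differ. Divide the positions $1,\ldots,n$ into blocks, placing $p$ and $p+1$ in the same block when $p\in J$. For each $S$, the words $u_S(F^{(i)})$ and $u_S(F^{(j)})$ have the same number of ones in each block.

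Suppose that $J\cap\Des(F^{(j)})$ is empty. Then every $u_S(F^{(j)})$ is weakly decreasing on each block. Apply operators $\pi_p$ with $p\in J$ to $F^{(i)}$ until none of them has any effect. This sorts every block of every word, and so it produces $F^{(j)}$. Hence $F^{(j)}<_W F^{(i)}$, contrary to $i<j$.

So we may choose $p\in J\cap\Des(F^{(j)})$. The flag $F^{(j)}\pi_p$ comes earlier than $F^{(j)}$ and differs from it only in rank $p$. It contains $F^{(i)}\cap F^{(j)}$ because $p\in J$.
\end{proof}

\begin{remark}
The case $|J|=1$ of this proof shows that $F$ with its rank $p$ element removed lies in an earlier flag exactly when $p\in\Des(F)$. Consequently the flag $h$-vector of $\Mat_n$ is
$$
h_J(\Mat_n)=\#\{F:\Des(F)=J\}.
$$
For $n\geq 2$, the proper part of $\Mat_n$ is homotopy equivalent to a wedge of $(n-2)$-spheres, one for each flag in which no $M_i$ is the Higgs lift of its two neighbors.
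\end{remark}

\section{Positroids and proof of Theorem~\ref{t:positroid}}
\label{s:positroids}

A positroid is a matroid on $[n]$ represented by a real matrix whose maximal minors are all nonnegative. Arrange $[n]$ around a circle. We use two known facts.
\begin{itemize}
\item[(P1)] If the bases of a rank $k$ matroid are exactly the $k$-sets $B$ satisfying some family of inequalities $|B\cap I|\leq a_I$, with each $I$ a cyclic interval, then it is a positroid \cite[\S5]{ARW1}.
\item[(P2)] In a positroid, a circuit and a cocircuit that are disjoint do not cross. That is, there are no $a,b,c,e$ in cyclic order with $a,c$ in the circuit and $b,e$ in the cocircuit. This is part of a characterization due to da Silva; see \cite{ARW2}.
\end{itemize}

Divide $E=[18]$ into six consecutive {\it blocks} $I_1,\ldots,I_6$ of size three, with indices taken modulo $6$. Write $I_{ij}=I_i\cup I_j$ for $i\neq j$. Let $\ZZ$ be the lattice consisting of $\varnothing$, the blocks, the sets $I_{ij}$, and $E$. Its meet is intersection, and we denote its join by $\vee$.

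Suppose that $\rho:\ZZ\to\mathbb{Z}$ is monotone and submodular on this lattice, with $\rho(\varnothing)=0$. By a theorem of Edmonds \cite{Edmonds},
\begin{equation}
\label{edmonds}
r(S):=\min_{Z\in\ZZ}\big(\rho(Z)+|S\setminus Z|\big)
\end{equation}
is then the rank function of a matroid. Its independent sets are the $S$ with $|S\cap Z|\leq\rho(Z)$ for all $Z\in\ZZ$.

\begin{lemma}
\label{l:edmonds}
Let $\rho,\rho'$ be two such functions, defining rank functions $r,r'$. If $\rho-\rho'$ is monotone on $\ZZ$, then $r-r'$ is monotone.
\end{lemma}

\begin{proof}
Let $S\subseteq T$. Let $Z$ attain the minimum for $r(T)$, and let $Z'$ attain it for $r'(S)$. The monotonicity of $\rho-\rho'$ and the submodularity of $\rho'$ give
$$
\rho(Z\cap Z')+\rho'(Z\vee Z')\leq\rho(Z)+\rho'(Z').
$$
Checking one element at a time gives
$$
|S\setminus(Z\cap Z')|+|T\setminus(Z\vee Z')|\leq|T\setminus Z|+|S\setminus Z'|.
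$$
Adding these shows that $r(S)+r'(T)\leq r(T)+r'(S)$.
\end{proof}

We define four functions $\rho$ by the table below, together with the rule that $\rho(I_{ij})=\rho(I_i)+\rho(I_j)$ when the blocks $I_i,I_j$ are not adjacent.
$$
\begin{array}{c|cccccc|cccccc|c}
 &I_1&I_2&I_3&I_4&I_5&I_6&I_{12}&I_{23}&I_{34}&I_{45}&I_{56}&I_{61}&E\\ \hline
N  &2&2&2&2&2&2&\mathbf{3}&4&4&\mathbf{3}&4&4&5\\
L_1&2&2&2&2&3&3&4&4&4&\mathbf{4}&\mathbf{5}&5&6\\
L_2&2&2&3&3&3&3&4&5&\mathbf{5}&\mathbf{5}&6&5&7\\
M  &3&3&3&3&3&3&\mathbf{5}&6&6&\mathbf{5}&6&6&8
\end{array}
$$
A bold entry is one less than $\rho(I_i)+\rho(I_j)$. Every other $\rho(I_{ij})$ equals this sum.

\begin{proposition}
\label{p:chain}
The table defines positroids $N\leq L_1\leq L_2\leq M$, whose rank functions agree with the table on $\ZZ$.
\end{proposition}

\begin{proof}
Each $\rho$ is monotone and has $\rho(I_{ij})\leq\rho(I_i)+\rho(I_j)$. Given this, submodularity follows from the inequalities
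$$
\rho(I_{ij})+\rho(I_{il})-\rho(I_i)\geq\rho(E)\qquad\text{for distinct }i,j,l.
$$
The left side is at least $\rho(I_i)+\rho(I_j)+\rho(I_l)-s$, where $s$ counts the bold entries indexed by two of $i,j,l$.
\begin{itemize}
\item For $N$ and $M$ one has $s\leq 1$, giving the lower bounds $6-1=5$ and $9-1=8$.
\item For $L_1$, the cases $s=0,1,2$ give the lower bounds $6$, $7-1$, $8-2$.
\item For $L_2$, the cases $s=0,1,2$ give the lower bounds $7$, $8-1$, $9-2$.
\end{itemize}
So \eqref{edmonds} defines four matroids. Each $\rho$ has $\rho(Z)-\rho(Z')\leq|Z\setminus Z'|$ for $Z'\subseteq Z$ in $\ZZ$. Together with monotonicity, this gives $r=\rho$ on $\ZZ$.

For nonadjacent blocks, the constraint on $I_{ij}$ follows from those on $I_i$ and $I_j$. The remaining constraints concern cyclic intervals, so (P1) applies.

Finally, compare two consecutive rows. Their difference equals $1$ on $E$, on two adjacent blocks, and on every $I_{ij}$ that contains one of those blocks. It vanishes on the other blocks, and is $0$ or $1$ on the other $I_{ij}$. It is therefore monotone, and Lemma~\ref{l:edmonds} gives the quotient relations.
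\end{proof}

\begin{lemma}
\label{l:additive}
Let $L$ be a positroid with $N\leq L\leq M$. If $I_i$ and $I_j$ are not adjacent, then $r_L(I_{ij})=r_L(I_i)+r_L(I_j)$.
\end{lemma}

\begin{proof}
The set $I_{ij}$ does not span $N$, since $4<5$. By Lemma~\ref{l:link}(ii), it lies in some hyperplane $H$ of $L$. By \eqref{edmonds}, any three blocks span $M$, and hence span $L$. So $H$ contains no third block, and the cocircuit $E\setminus H$ meets both arcs of the circle between $I_i$ and $I_j$. By (P2), no circuit of $L$ inside $I_{ij}$ meets both $I_i$ and $I_j$. This is the claimed additivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positroid}]
First let $n=18$. In either order, the order complex of the open interval $(N,M)$ is a graph $G$, whose edges are the chains of positroids $N<L<L'<M$.

Along such a chain, the rank of each block rises at exactly one of the three steps. At any one step, the rank of a set rises by at most one. So by Lemma~\ref{l:additive}, two nonadjacent blocks cannot rise at the same step. No three blocks are mutually adjacent, so each step raises exactly two blocks, and these are adjacent. The chain thus determines one of the two matchings
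$$
\{12,\,34,\,56\}\qquad\text{or}\qquad\{23,\,45,\,61\}.
$$
The positroid $L$ alone determines the two blocks raised at the first step, and $L'$ alone determines the two raised at the last step. Either of these determines the matching. Hence edges in the same component of $G$ have the same matching.

The chain of Proposition~\ref{p:chain} has the first matching. Rotating the circle by three blocks fixes $N$ and $M$, and carries this chain to a chain of positroids with the second matching. So $G$ has at least two components containing edges. Such a graph is neither shellable, pure or not, nor Cohen--Macaulay. Both properties pass from a bounded poset to its open intervals; see \cite{Wachs}.

For $n>18$, append $n-18$ loops to $N$ and $M$. Loops of $M$ are loops of all its quotients, so the interval does not change.
\end{proof}

\section{Consequences and questions}
\label{s:questions}

Theorem~\ref{t:main} has several immediate consequences.
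\begin{itemize}
\item The inclusion order on tropical linear spaces in a fixed ambient space need not be graded by dimension. In particular, the analogue of Theorem~\ref{t:shell} fails for valuated matroids.
\item The forgetful map from the flag Dressian \cite{BEZ} of ranks $(2,3,4)$ on eight elements to that of ranks $(2,4)$ is not surjective.
\item The layers of an M$^\natural$-convex function form a chain of quotients. Brandenburg, Loho and Smith \cite{BLS} compare several notions of quotient, among them being the top and bottom layers of such a function, and satisfying the exchange condition \eqref{exchange}. The first of these is therefore strictly stronger than the second.
\end{itemize}

The example also spreads to other ranks. If $\nu\leq\lambda\leq\mu$, then \eqref{exchange} shows that loops of $\mu$ are loops of $\lambda$, and that coloops of $\nu$ are coloops of $\lambda$. Appending common loops and coloops therefore creates no intermediate valuated matroids. This gives inclusions of ranks $k$ and $k+d$ on $[n]$ that cannot be refined, whenever $k\geq d\geq2$ and $n\geq k+3d$.

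We have not shown that the ground sets in Theorems~\ref{t:main} and \ref{t:positroid} are as small as possible.

\begin{question}
Does every partial flag of valuated matroids on at most seven elements extend to a complete flag? What is the least $n$ for which the quotient orders on positroids fail to be shellable?
\end{question}

Rizer and Yip \cite{RY} study a third order on positroids, generated by the quotients of rank difference one that are nonnegatively representable. Theorem~\ref{t:positroid} makes no claim about it.

\begin{question}
For which $n$ is the poset of Rizer and Yip shellable?
\end{question}

\end{document}
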